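\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\vv}{\langle v^2\rangle_V}
\newcommand{\mb}{\overline{m}_Q}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\begin{document}
\title{Order-$\alpha_s v^2$ corrections to Higgs-boson decays\\
to a vector quarkonium plus a photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the complete correction of order $\alpha_s v^2$ to the direct
amplitude for $H\to V+\gamma$ at leading power in $m_Q^2/m_H^2$, where
$V$ is $J/\psi$ or $\Upsilon(nS)$. The result is in closed form. It
follows from a one-loop matching of the transverse light-cone
distribution amplitude onto the $S$-wave quark-antiquark operators of
nonrelativistic QCD, which we carry out to all orders in the velocity
$v$. We find that the ratio of the tensor and vector decay constants is
$1-\langle v^2\rangle/6$ at the scale $m_Q$, with no correction of order
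$\alpha_s$ or $\alpha_s v^2$. We resum the leading logarithms that
multiply the new terms and prove that the required Abel sums exist. We
also match the resummed amplitude to the published two-loop amplitude and
update the predictions for the decay rates.
\end{abstract}
\maketitle

In Refs.~\cite{BCEL,Add}, Bodwin, Chung, Ee, and Lee predicted the rates
for $H\to V+\gamma$, where $V$ is a vector bound state of a heavy quark
$Q$ and its antiquark. They obtained the direct amplitude, which is
proportional to the $HQ\bar Q$ coupling, by combining light-cone
factorization with nonrelativistic QCD (NRQCD) factorization \cite{BBL}.
Their result contains the corrections of orders $\alpha_s$ and $v^2$ and
a resummation of logarithms of $m_H^2/m_Q^2$ at
next-to-leading-logarithmic (NLL) accuracy. Here, $v$ is the heavy-quark
velocity, and $m_Q$ is the pole mass. The omitted terms are of orders
$\alpha_s^2$, $\alpha_s v^2$, and $v^4$. In this paper, we work in the
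same framework and compute the term of order $\alpha_s v^2$.

The other two terms are now known. Brambilla {\it et al.}~\cite{Bram}
computed the short-distance coefficients of order $v^4$. Jia, Mo, and
Zhang \cite{JMZ} computed the order-$\alpha_s^2$ coefficient at $v=0$,
and Ran {\it et al.}~\cite{Ran} have reanalyzed that fixed-order result,
normalizing it to the leptonic width. In order $\alpha_s v^2$, the
logarithm of $m_H^2/m_Q^2$ and the products of lower-order factors are
known \cite{BCELP}, but, to our knowledge, the complete correction is
not. It requires the one-loop light-cone distribution amplitude (LCDA) at
nonzero relative momentum. The LCDA has been computed in order
$\alpha_s v^0$ \cite{MaSi,Bell,WY} and in order $\alpha_s^0v^2$
\cite{BCELP,WXYZ}. The calculation that is closest to ours is the
one-loop matching of the local vector current to all orders in $v$ by
Bodwin, Chung, Lee, and Yu \cite{BCLY}, which extended that of Luke and
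Savage \cite{LS}. We borrow the kinematic variables of Ref.~\cite{BCLY}.

Our analytic results are the all-orders matching formula (\ref{master}),
the ratio of decay constants (\ref{fratio}), the order-$\alpha_s v^2$
LCDA (\ref{Phi1v}), and the short-distance coefficient (\ref{c2}). We
derive these in turn and then apply them to the rates.

We use the abbreviations
\begin{equation}
a=\frac{C_F\alpha_s(\mu)}{4\pi},\quad
L=\log\frac{\mu^2}{m_Q^2},\quad
L_\Lambda=\log\frac{\mu_\Lambda^2}{m_Q^2},\quad
L_H=\log\frac{m_H^2}{m_Q^2}-i\pi,
\end{equation}
where $C_F=4/3$, $\mu$ is the $\overline{\rm MS}$ renormalization scale,
and $\mu_\Lambda$ is the NRQCD factorization scale. At leading power in
$m_Q^2/m_H^2$, the direct amplitude is \cite{BCEL}
\begin{equation}
i\cM_{\rm dir}=\frac{i}{2}ee_Q\kappa_Q\mb(\mu)(\sqrt2G_F)^{1/2}
\left(-\epsilon_V^*\cdot\epsilon_\gamma^*
+\frac{\epsilon_V^*\cdot p_\gamma\,p_V\cdot\epsilon_\gamma^*}
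{p_\gamma\cdot p_V}\right)f_V^\perp(\mu)\,\Phi[T_H].
\label{amp}
\end{equation}
Here, $ee_Q$ is the quark charge, $\kappa_Q$ is the $HQ\bar Q$ coupling
in units of its standard model (SM) value, $\mb(\mu)$ is the
$\overline{\rm MS}$ mass, and $f_V^\perp$ is the tensor decay constant.
For an even function $F$ of $\xi=2x-1$, we write
$\Phi[F]=\int_0^1dx\,F(\xi)\phi_V^\perp(x,\mu)$, where the LCDA
$\phi_V^\perp$ is normalized so that $\Phi[1]=1$. With $\bar x=1-x$, the
hard-scattering kernel is \cite{WY,KN}
\begin{equation}
T_H=\frac{1}{x\bar x}\left\{1+a\left[2(L_H-L)\log x\bar x
+\log^2x+\log^2\bar x-3\right]\right\}.
\label{TH}
\end{equation}

In order to carry out the matching, we replace $V$ with an on-shell,
color-singlet, spin-triplet $Q\bar Q$ pair with momenta $p_{1,2}=p\pm q$,
where $p=(E,\bm 0)$ and $q=(0,\bm q)$. We define
\begin{equation}
v=\frac{|\bm q|}{m_Q},\qquad \delta=\frac{|\bm q|}{E},\qquad
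\rho=\frac{m_Q}{E}=\sqrt{1-\delta^2},\qquad
\xi_0=\frac{q_z}{E}=\delta c,
\end{equation}
where $c$ is the cosine of the polar angle of $\bm q$. The light-ray
operator that defines the LCDA has the Dirac structure
$\Gamma=\slashed n\slashed e_\perp$, with $n=(1,0,0,-1)$ and
$e_\perp=(0,1,0,0)$. When it is integrated against $F$, its tree-level
matrix element is $\bar v(p_2)\Gamma u(p_1)F(\xi_0)$.

Let $J[F]$ be the hard part of this matrix element, divided by $2E$ and
averaged over the direction of $\bm q$, for a pair whose spin
polarization is along $\bm e_\perp$. Let $J_\parallel$ be the same
quantity for the vector current. Then, NRQCD factorization gives
\begin{equation}
f_V^\perp\Phi[F]=\frac{\sqrt{2N_c}\sqrt{2m_V}}{m_V}\Psi_V(0)J[F],\qquad
f_V^\parallel=\frac{\sqrt{2N_c}\sqrt{2m_V}}{m_V}\Psi_V(0)J_\parallel.
\label{match}
\end{equation}
Here, $f_V^\parallel$ is the vector decay constant, $\Psi_V(0)$ is the
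wave function at the origin, and $N_c=3$. Each power $v^{2k}$ is to be
replaced with the ratio of NRQCD matrix elements
$\langle v^{2k}\rangle_V$ \cite{BCELP}. Equation~(\ref{match}) omits
$D$-wave operators and operators that contain chromoelectric or
chromomagnetic fields. These contribute only beyond order $v^2$
\cite{Bram}.

We compute $J[F]$ in the Feynman gauge in $d=4-2\epsilon$ dimensions.
The exchange of a gluon between the $Q$ and the $\bar Q$ gives
\begin{subequations}
\begin{eqnarray}
\Lambda&=&-ig_s^2C_F\mu^{2\epsilon}\int\frac{d^dk}{(2\pi)^d}
\frac{\bar vNu\;F(\xi_0+n\cdot k/E)}
{k^2(k^2+2k\cdot p_1)(k^2-2k\cdot p_2)},\\
N&=&(\gamma^\mu\slashed k-2p_2^\mu)\,\Gamma\,
(\slashed k\gamma_\mu+2p_{1\mu}).
\end{eqnarray}
\end{subequations}
We assign the Feynman parameters $y_{1,2}=y(1\mp t)/2$ to the quark and
antiquark propagators and shift $k=\ell-y_1p_1+y_2p_2$. The combined
denominator is $\ell^2-y^2E^2(t^2-\delta^2)+i0$. At $\ell=0$, the
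argument of $F$ is
\begin{equation}
\xi_t=\bar y\xi_0+yt,\qquad \bar y=1-y.
\end{equation}

Most of the terms in the numerator drop out. A factor $n\cdot\ell$ from
the expansion of $F$ leads, after tensor reduction, to $n^2$,
$\slashed n\Gamma$, or $\Gamma\slashed n$, all of which vanish. The term
in $N$ that is quadratic in $\ell$ is proportional to
$\gamma^\mu\gamma^\nu\Gamma\gamma_\nu\gamma_\mu=(d-4)^2\Gamma$ and
multiplies a single pole. Hence, we can set $\ell=0$ in the numerator.
The term $\gamma^\mu\slashed k\Gamma\slashed k\gamma_\mu
=(d-4)\slashed k\Gamma\slashed k$ then multiplies a finite integral and
also drops out.

In order to reduce the terms that are linear in $k$, we use
\begin{equation}
[\slashed k,\Gamma]=2\slashed w(k),\qquad
w(k)=(k\cdot n)e_\perp-(k\cdot e_\perp)n,
\end{equation}
and the Dirac equation. Between the spinors, we have
\begin{eqnarray}
2\slashed p_1\slashed k\Gamma-2\Gamma\slashed k\slashed p_2
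&=&2y(2p_1\cdot p_2-m_Q^2)\Gamma
+2m_Q(y_2\slashed p_1\Gamma-y_1\Gamma\slashed p_2)\nonumber\\
&=&4y\left[p_1\cdot p_2\,\Gamma+m_Q\slashed w(p+tq)\right].
\end{eqnarray}
Because $p_1\cdot p_2=E^2(1+\delta^2)$, the numerator becomes
\begin{equation}
N=-4E^2(1+\delta^2)\bar y\,\Gamma+4ym_Q\slashed w(p+tq).
\end{equation}
The three spin-triplet bilinears that we need are, in the Dirac
representation,
\begin{equation}
\bar v\Gamma u=2m_Q+\frac{2q_x^2}{E+m_Q},\quad
\bar v\slashed w(p)u=-2E\left(E-\frac{q_x^2}{E+m_Q}\right),\quad
\bar v\slashed w(q)u=-2Eq_z.
\end{equation}
Their azimuthal averages are $2EA$, $-2E^2B$, and $-2E^2\xi_0$, where
\begin{equation}
A=\tfrac12\left[1+\rho-(1-\rho)c^2\right],\qquad
B=\tfrac12\left[1+\rho+(1-\rho)c^2\right].
\end{equation}
Integrating over $\ell$ and absorbing the usual $\overline{\rm MS}$
factor into $\mu$, we obtain
\begin{equation}
\frac{\Lambda}{2E}=2a\left(\frac{\mu^2}{E^2}\right)^{\epsilon}
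\int_0^1\frac{dy}{y^{1+2\epsilon}}\int_{-1}^1dt\,
\frac{(1+\delta^2)\bar yA+\rho y(B+t\xi_0)}
{(t^2-\delta^2-i0)^{1+\epsilon}}F(\xi_t).
\label{vertex}
\end{equation}

Next, we isolate the hard part of Eq.~(\ref{vertex}). It suffices to
consider polynomials $F$, since a distribution with compact support is
determined by its moments. For each power $t^{2j}$, we write the integral
over $-1<t<1$ as the integral over the real line minus the integral over
$|t|>1$. The first integral is proportional to
$(-\delta^2-i0)^{j-1/2-\epsilon}$. It is the potential-region
contribution, which belongs to the NRQCD matrix elements \cite{BS,BCLY}.
The remainder is analytic in $\delta^2$ and is the hard contribution. At
$\epsilon=0$, the first integral is imaginary and the remainder is real.
Therefore, the hard part of a finite term is its principal value, which
we denote by P.

The only divergent term is the one that is obtained by replacing
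$F(\xi_t)$ with $F(\xi_0)$ in the coefficient of $A$. Its hard part is
\begin{equation}
2a(1+\delta^2)AF(\xi_0)\left[\left(\frac{1}{\epsilon_{\rm IR}}+L+2\right)
\cL-2K\right],
\label{IR}
\end{equation}
where
\begin{subequations}
\begin{eqnarray}
\cL&=&\int_1^\infty\frac{dt}{t^2-\delta^2}
=\frac{1}{2\delta}\log\frac{1+\delta}{1-\delta},\\
K&=&\frac12\int_1^\infty\frac{dt}{t^2-\delta^2}
\log\frac{t^2-\delta^2}{1-\delta^2}
=\frac{1}{4\delta}\left[{\rm Li}_2\Big(\frac{2\delta}{1+\delta}\Big)
-{\rm Li}_2\Big(\frac{-2\delta}{1-\delta}\Big)\right].
\end{eqnarray}
\end{subequations}

The diagram in which a gluon connects the quark to the gauge link is
$\bar v\Gamma u$ times
\begin{eqnarray}
&&-ig_s^2C_F\mu^{2\epsilon}\int\frac{d^dk}{(2\pi)^d}
\frac{2n\cdot(p_1-k)}{k^2(k^2-2k\cdot p_1)}\,
\frac{F(\xi_0-n\cdot k/E)-F(\xi_0)}{n\cdot k}\nonumber\\
&&\qquad=2a\int_0^1dy\,\frac{\bar y}{y}
\left(\frac{1}{\epsilon_{\rm UV}}+L-2\log y\right)
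\left[F(\xi_{-1})-F(\xi_0)\right].
\label{link}
\end{eqnarray}
Here, $n^2=0$ allows one to set $k=yp_1$ in the numerator after combining
the two quadratic denominators. The antiquark diagram gives the same
expression with $\xi_{-1}\to\xi_{+1}$. The self-energy of the gauge link
vanishes, and the on-shell wave-function renormalization is
$Z_Q=1-a(1/\epsilon_{\rm UV}+2/\epsilon_{\rm IR}+3L+4)$.

We add these contributions and subtract the poles in the
$\overline{\rm MS}$ scheme. The ultraviolet pole renormalizes the
light-ray operator. The infrared pole multiplies the tree-level matrix
element and is absorbed into the NRQCD operators, as in Ref.~\cite{BCLY}.
The result, which holds to all orders in $v$, is
\begin{subequations}\label{master}
\begin{eqnarray}
J[F]&=&\Big\langle(1+aS)AF(\xi_0)+a\,(AW+AX+Y)\Big\rangle_c,\\
S&=&-L-4+2\left[(1+\delta^2)\cL-1\right]L_\Lambda+4(1+\delta^2)(\cL-K),\\
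W&=&2\sum_{t=\pm1}\int_0^1dy\,\frac{\bar y}{y}(L-2\log y)
\left[F(\xi_t)-F(\xi_0)\right],\\
X&=&2(1+\delta^2)\,{\rm P}\!\int_{-1}^1\frac{dt}{t^2-\delta^2}
\int_0^1dy\,\frac{\bar y}{y}\left[F(\xi_t)-F(\xi_0)\right],\\
Y&=&2\rho\,{\rm P}\!\int_{-1}^1dt\,\frac{B+t\xi_0}{t^2-\delta^2}
\int_0^1dy\,F(\xi_t).
\end{eqnarray}
\end{subequations}
Here, $\langle\cdots\rangle_c=\frac12\int_{-1}^1dc\,(\cdots)$.

The decay constant follows from the choice $F=1$, for which $W=X=0$.
With $\langle A\rangle_c=(1+2\rho)/3$ and $\langle B\rangle_c=(2+\rho)/3$,
we have
\begin{subequations}
\begin{eqnarray}
J[1]&=&\langle A\rangle_c(1+aS)-4a\rho\langle B\rangle_c\cL,\label{J1}\\
J_\parallel&=&\langle B\rangle_c
\left\{1+a\left[S+L-(4-2\delta^2)\cL\right]\right\}
-\tfrac23a\rho\delta^2\cL.\label{Jpar}
\end{eqnarray}
\end{subequations}
Equation~(\ref{Jpar}) is the hard part of Eqs.~(27) and (44) of
Ref.~\cite{BCLY}, written in our notation. The dilogarithms and the
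dependence on $\mu_\Lambda$ cancel in the ratio:
\begin{equation}
\frac{J[1]}{J_\parallel}=\frac{1+2\rho}{2+\rho}
\left[1-aL+4a\,\frac{(1-\rho)^2(1+\rho)}{(2+\rho)(1+2\rho)}\,\cL
+O(\alpha_s^2)\right].
\end{equation}
The term that contains $\cL$ is of order $\alpha_sv^4$. It follows that
\begin{equation}
\frac{f_V^\perp(\mu)}{f_V^\parallel}
=\left(1-\frac16\vv\right)(1-aL)+O(\alpha_s^2,v^4).
\label{fratio}
\end{equation}

In Ref.~\cite{Add}, this ratio was written as
$(m_V/2\mb)[1-\frac23\vv-a(L+4)]$, where $\mb=\mb(\mb)$. One can convert
Eq.~(\ref{fratio}) to that form by using $m_Q=\mb(1+4a)$ and the
Gremm-Kapustin relation $m_V=2m_Q(1+\frac12\vv)$ \cite{GK}. The square
bracket then acquires the new term $\frac23a(L+4)\vv$. We prefer
Eq.~(\ref{fratio}) because it depends on the quark mass only through a
logarithm.

Now we expand the LCDA $\Phi[F]=J[F]/J[1]$ through order $v^2$. To this
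accuracy, $\cL=1+\frac13v^2$ and $K=1+\frac49v^2$, and so
\begin{equation}
J[1]=1-\frac{v^2}{3}+a\left[-L-8
+v^2\left(\frac L3+\frac83L_\Lambda+\frac{20}{9}\right)\right].
\label{J1exp}
\end{equation}
We take $F=\xi^n$, with $n\ge2$ even, and use
\begin{equation}
\langle F(\xi_t)\rangle_c=F(yt)+\frac{v^2}{6}\bar y^2F''(yt),\qquad
{\rm P}\!\int_{-1}^1\frac{t^{2j}\,dt}{t^2-\delta^2}
=\frac{2}{2j-1}+\frac{2v^2}{2j-3}.
\end{equation}
The integrals over $y$ in $X$ and $Y$ are elementary, and we find that
\begin{subequations}\label{WXY}
\begin{eqnarray}
\langle AW\rangle_c&=&4\int_0^1dy\,\frac{\bar y}{y}(L-2\log y)
\left\{\Big(1-\frac{v^2}{3}\Big)y^n
+\frac{v^2}{6}\left[\bar y^2F''(y)-F''(0)\right]\right\},\qquad\\
\langle AX\rangle_c&=&\frac{4}{n(n+1)}
\left[\frac{1+\frac23v^2}{n-1}+\frac{v^2}{n-3}\right]+v^2z_n,\\
\langle Y\rangle_c&=&\frac{4}{n+1}
\left[\frac{1-\frac13v^2}{n-1}+\frac{4v^2}{3(n-3)}\right].
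\end{eqnarray}
\end{subequations}
Here, $z_2=10/9$, and $z_n=4/[(n-3)(n-2)(n+1)]$ for $n\ge4$. We write
\begin{equation}
\Phi[F]=F(0)+\frac{\vv}{6}F''(0)+a\,\Phi^{(1)}[F]+a\vv\Phi^{(1v^2)}[F].
\label{Phiexp}
\end{equation}
The division by $J[1]$ multiplies Eq.~(\ref{WXY}) by $1+\frac13v^2$. It
also converts the term $(1+aS)AF(\xi_0)$ into $\frac16v^2(1+4a)F''(0)$.
Hence, the new moments are
\begin{subequations}\label{moments}
\begin{eqnarray}
\Phi^{(1v^2)}[\xi^2]&=&-\frac{10}{9}L-\frac{80}{27},\\
\Phi^{(1v^2)}[\xi^n]&=&\frac{4\left[L+2(H_{n+1}-H_{n-3})\right]}{(n-2)(n+1)}
+\frac{8}{3(n-3)}-\frac{4}{3(n-2)}\nonumber\\
&&+\frac{2}{n-1}-\frac{16}{3n}+\frac{2}{n+1}\qquad(n\ge4),
\end{eqnarray}
\end{subequations}
where $H_n$ is a harmonic number. Since $1/(n-j)=\int_0^1dy\,y^{n-j-1}$,
the corresponding distributions are
\begin{subequations}
\begin{eqnarray}
\Phi^{(1)}[F]&=&4\int_0^1dy\,\bar y
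\left(\frac{L-2\log y}{y}+\frac{1}{y^2}\right)\left[F(y)-F(0)\right],
\label{Phi1}\\
\Phi^{(1v^2)}[F]&=&\frac13F''(0)
+\frac23\int_0^1dy\,\frac{\bar y}{y}(L-2\log y)
\left[\bar y^2F''(y)-F''(0)\right]\nonumber\\
&&+\frac23\int_0^1dy\,\frac{\bar y\,(4+2y+5y^2-3y^3)}{y^4}
\left[F(y)-F(0)-\frac{y^2}{2}F''(0)\right].\qquad
\label{Phi1v}
\end{eqnarray}
\end{subequations}

The convolution with the leading-order kernel corresponds to
$F=1/(1-\xi^2)$. In that case, the two integrands in Eq.~(\ref{Phi1v})
are $(L-2\log y)h(y)$ and $10/(1+y)-6+8y-3y^2$, where
\begin{equation}
h(y)=2-\frac{2}{1+y}+\frac{4}{(1+y)^2}-\frac{8}{(1+y)^3}.
\end{equation}
There is no end-point divergence. Using $\int_0^1dy\,h=1-2\log2$ and
$\int_0^1dy\,h\log y=\pi^2/6$, we obtain
\begin{subequations}\label{inverse}
\begin{eqnarray}
\Phi^{(1)}\Big[\frac{1}{1-\xi^2}\Big]
&=&4(1-\log2)L+8-\frac{2\pi^2}{3}+4\log2,\\
\Phi^{(1v^2)}\Big[\frac{1}{1-\xi^2}\Big]
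&=&\frac23(1-2\log2)L-\frac43-\frac{2\pi^2}{9}+\frac{20}{3}\log2.
\end{eqnarray}
\end{subequations}
The coefficient of $a$ in $T_H/4$ is, through order $\xi^2$,
\begin{equation}
2\log^22-3-4(L_H-L)\log2
+\xi^2\left[2\log^22+2\log2-1-(2+4\log2)(L_H-L)\right].
\label{Texp}
\end{equation}
We define the short-distance coefficients of the direct amplitude by
\begin{equation}
f_V^\perp\Phi[T_H]=4\,\frac{\sqrt{2N_c}\sqrt{2m_V}}{2m_Q}\Psi_V(0)
\left(c_0+c_2\vv\right),
\end{equation}
so that $c_0+c_2v^2=\rho J[1]\Phi[T_H]/4$. Combining
Eqs.~(\ref{J1exp}), (\ref{inverse}), and (\ref{Texp}), we arrive at
\begin{subequations}
\begin{eqnarray}
c_0&=&1+a\left(3L-4L_H\log2-3-\frac{2\pi^2}{3}+4\log2+2\log^22\right),\\
c_2&=&-\frac{c_0}{2}
+a\left(-\frac23L_H+\frac83L_\Lambda+6\log2-\frac{34}{9}\right).
\label{c2}
\end{eqnarray}
\end{subequations}
Together with Refs.~\cite{Bram,JMZ}, Eq.~(\ref{c2}) completes the
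leading-power short-distance coefficients through second order in
$\alpha_s$ and $v^2$.

These results satisfy several checks. At tree level, $\rho J[T_H]/4$
equals $\rho[1+\rho(2+\rho)\cL]/[2(1+\rho)]$, which is the
$m_H\to\infty$ limit of Eq.~(10c) of Ref.~\cite{BCELP}. At $v=0$,
Eqs.~(\ref{J1exp}) and (\ref{Phi1}) reproduce the one-loop results of
Ref.~\cite{WY}. The infrared pole agrees with that of Ref.~\cite{BCLY}
for every $\delta$, as NRQCD factorization requires. At $\mu=m_H$, the
coefficient of $a\log(m_H^2/m_Q^2)$ in $c_2$ is $2\log2-\frac{13}{6}$, in
agreement with Eqs.~(26) and (39) of Ref.~\cite{BCELP}. Finally, Coulomb
exchange produces an $S$-wave tail that is proportional to
$|\bm k|^{-4}[1+4\bm q^2/(3\bm k^2)]$. Its integral over $\bm k_\perp$ is
proportional to $\xi^{-2}[1+2v^2/(3\xi^2)]$, in agreement with the most
singular terms, $4/y^2$ and $8/(3y^4)$, in Eqs.~(\ref{Phi1}) and
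(\ref{Phi1v}).

In order to resum the logarithms, we set $\mu=m_H$ in Eq.~(\ref{amp}) and
impose Eqs.~(\ref{fratio}) and (\ref{Phiexp}) at $\mu_0=\mb$. At that
scale, we can set $L=0$, up to terms of order $\alpha_s^2$. We normalize
the amplitude to the measured $f_V^\parallel$, as K\"onig and Neubert
\cite{KN} proposed. Then,
\begin{subequations}\label{resummed}
\begin{eqnarray}
f_V^\perp(\mu)\Phi[T_H]&=&\frac{f_V^\perp(\mu)}{f_V^\perp(\mu_0)}\,
f_V^\parallel\left(1-\frac16\vv\right)
\left(\cM_1+\cM_{\alpha_sv^2}+\cM_{\alpha_s^2}\right),\\
\cM_1&=&\cM^{(0,0)}+a(\mu)\cM^{(1,0)}+a(\mu_0)\cM^{(0,1)}
+\vv\cM^{(0,v^2)},\\
\cM_{\alpha_sv^2}&=&\vv\left[a(\mu)\cM^{(1,v^2)}
+a(\mu_0)\cM^{(0,1v^2)}\right].
\end{eqnarray}
\end{subequations}
Here, $\cM^{(i,j)}$ is the convolution of the coefficient of $a^i$ in
$T_H$ with the evolved component $j$ of Eq.~(\ref{Phiexp}). (Our one-loop
quantities are smaller than those of Ref.~\cite{Add} by a factor $C_F$.)
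The sum $\cM_1$ is the one that appears in Ref.~\cite{Add}. As in that
work, $\cM^{(0,0)}$ is evolved at NLL accuracy, and the corrections to it
are evolved at leading-logarithmic (LL) accuracy. The term
$\cM_{\alpha_s^2}$ is the part of the two-loop amplitude of
Ref.~\cite{JMZ} that the NLL resummation does not generate. We sum the
eigenfunction series for the $\cM^{(i,j)}$ in Appendix~\ref{app:sum} and
extract $\cM_{\alpha_s^2}$ in Appendix~\ref{app:two}.

For the numerical estimates, we take $\overline m_c=1.275$~GeV,
$\overline m_b=4.18$~GeV, and $\alpha_s=0.388$, $0.225$, and $0.113$ at
$\overline m_c$, $\overline m_b$, and $m_H$. For the $J/\psi$,
$\Upsilon(1S)$, $\Upsilon(2S)$, and $\Upsilon(3S)$, we take $\vv=0.201$,
$-0.0092$, $0.0905$, and $0.157$ \cite{BCELP}. The LL values of the
$\cM^{(i,j)}$ are shown in Table~\ref{tab:M}. For the four states, they
give ${\rm Im}\,\cM_1/{\rm Re}\,\cM_1=0.111$, $0.112$, $0.110$, and
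$0.108$. These ratios agree, to the digits shown, with those in Table~I
of Ref.~\cite{Add}.
\begin{table}[h]
\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline
$Q$&$\cM^{(0,0)}$&$\cM^{(1,0)}$&$\cM^{(0,1)}$&$\cM^{(0,v^2)}$
&$\cM^{(1,v^2)}$&$\cM^{(0,1v^2)}$\\
\hline\hline
$c$&$4.83$&$-3.3+50.8i$&$11.9$&$1.03$&$4.3+18.2i$&$0.1$\\
$b$&$4.52$&$-5.2+44.8i$&$14.0$&$1.17$&$3.7+19.6i$&$1.5$\\
\hline
\end{tabular}
\caption{\label{tab:M}The convolutions $\cM^{(i,j)}$, with LL evolution
from $\mb$ to $m_H$.}
\end{center}
\end{table}

The nominal relative size of the new correction is $C_F\alpha_sv^2/\pi$,
which is $5\,\%$ for charmonium ($v^2\approx0.3$) and $1\,\%$ for
bottomonium ($v^2\approx0.1$). In the form (\ref{resummed}), its effect
on the real part of the amplitude is at most $0.3\,\%$ for all four
states. It increases the imaginary part by about $7\,\%$ for the $J/\psi$
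and the $\Upsilon(3S)$. Furthermore, the dependence of the real part on
$\vv$ nearly cancels between Eq.~(\ref{fratio}) and $\cM^{(0,v^2)}$. The
uncertainty of $\pm0.064$ in $\langle v^2\rangle_{J/\psi}$ \cite{BCELP}
changes the real part by $5\,\%$ in the expression of Ref.~\cite{Add},
but by less than $0.2\,\%$ in ours.

Equation~(\ref{fratio}) changes $f_V^\perp(\mu_0)/f_V^\parallel$,
relative to the expression of Ref.~\cite{Add}, by the factors
$r_V=1.135$, $0.972$, $0.973$, and $0.983$. For the $J/\psi$, a shift of
$3\,\%$ comes from the term $\frac23a(L+4)\vv$. Most of the rest arises
because the input parameters do not satisfy the Gremm-Kapustin relation
accurately. Lattice QCD favors the larger value. The result
$f_{J/\psi}^\perp(2~{\rm GeV})/f_{J/\psi}^\parallel=0.9569(52)$
\cite{HPQCD} becomes about $1.02$ after NLL evolution to
$\overline m_c$. Equation~(\ref{fratio}) gives $0.97$, while the
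expression of Ref.~\cite{Add} gives $0.85$.

We write the rate as
$\Gamma=|\alpha_V-\beta_V\kappa_Q|^2\times10^{-10}$~GeV and take the
indirect amplitude $\alpha_V$ from Ref.~\cite{Add}. We obtain $\beta_V$
by multiplying the value in that paper by
$r_V[1+(\cM_{\alpha_sv^2}+\cM_{\alpha_s^2})/\cM_1]$. This procedure
retains the NLL evolution of the leading term. We estimate the
uncertainties in the real and imaginary parts by adding in quadrature the
whole of the contribution of $\cM_{\alpha_s^2}$, a relative error $v^4$,
and $1\,\%$ for $f_V^\parallel$. We treat the order-$v^4$ terms as an
uncertainty, with the power counting of Ref.~\cite{BBL}, because several
of the matrix elements in Ref.~\cite{Bram} are poorly known. The results
are shown in Tables~\ref{tab:beta} and \ref{tab:rates}.
\begin{table}[h]
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\hline
$V$&$\alpha_V$&$\beta_V$ (Ref.~\cite{Add})
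&$\beta_V$ (no $\cM_{\alpha_s^2}$)&$\beta_V$ (final)\\
\hline\hline
$J/\psi$&$11.71(17)$&$0.659+0.073i$&$0.75+0.09i$&$0.80(9)+0.11(3)i$\\
$\Upsilon(1S)$&$3.283(36)$&$2.962+0.332i$&$2.88+0.32i$&$2.94(8)+0.39(7)i$\\
$\Upsilon(2S)$&$2.155(28)$&$2.072+0.227i$&$2.02+0.23i$&$2.06(5)+0.27(5)i$\\
$\Upsilon(3S)$&$1.803(24)$&$1.782+0.192i$&$1.76+0.20i$&$1.79(5)+0.24(4)i$\\
\hline
\end{tabular}
\caption{\label{tab:beta}The indirect and direct amplitudes.}
\end{center}
\end{table}
\begin{table}[h]
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
$V$&$\Gamma(H\to V+\gamma)$ (GeV)&${\rm Br}(H\to V+\gamma)$\\
\hline\hline
$J/\psi$&$(1.19\pm0.04)\times10^{-8}$&$(2.92\pm0.16)\times10^{-6}$\\
$\Upsilon(1S)$&$(2.6\pm0.8)\times10^{-11}$&$(6.5\pm1.9)\times10^{-9}$\\
$\Upsilon(2S)$&$(8.4\pm2.7)\times10^{-12}$&$(2.1\pm0.7)\times10^{-9}$\\
$\Upsilon(3S)$&$(5.8\pm1.8)\times10^{-12}$&$(1.4\pm0.5)\times10^{-9}$\\
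\hline
\end{tabular}
\caption{\label{tab:rates}SM rates and branching fractions, for a total
width of $4.08$~MeV with an uncertainty of $4\,\%$. Errors are propagated
linearly and are treated as uncorrelated.}
\end{center}
\end{table}

Relative to Ref.~\cite{Add}, the direct amplitude for the $J/\psi$ is
larger by about $20\,\%$, and so is the sensitivity of the rate to
$\kappa_c$. The SM rates change by about $-3\,\%$, $+24\,\%$, $+44\,\%$,
and $+55\,\%$ for the four states. The increases for the $\Upsilon(nS)$
come mainly from ${\rm Im}\,\beta_V$, since the real parts of the direct
and indirect amplitudes nearly cancel.

Our calculation removes the order-$\alpha_sv^2$ correction as a source of
uncertainty in these decays. However, the total uncertainties in
Table~\ref{tab:beta} remain close to those of Ref.~\cite{Add}. They are
estimates, and they are dominated by the order-$v^4$ matrix elements and
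by the choice of the scale of $\alpha_s$ in $\cM_{\alpha_s^2}$. Fixing
that scale would require separate two-loop calculations of $T_H$ and of
the LCDA, which we have not attempted.

\appendix
\section{Summation of the eigenfunction series}\label{app:sum}

For each of the four components of Eq.~(\ref{Phiexp}), let
$\phi_n=N_n\Phi^{(j)}[C_n^{(3/2)}]$, where $C_n^{(3/2)}$ is a Gegenbauer
polynomial and $N_n=4/(n+1)+4/(n+2)$. At LL accuracy, the Abel sum of
Refs.~\cite{BCEL,Add} is
\begin{equation}
\cM^{(0,j)}=\lim_{z\to1^-}\sum_{n\ {\rm even}}z^nU_n\phi_n,\qquad
U_n=e^{-\eta(H_{n+1}-1)},\qquad
\eta=\frac{4C_F}{\beta_0}\log\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}.
\label{Abel}
\end{equation}
Here, $\beta_0=11-\frac23n_f$, and $\eta$ is additive across flavor
thresholds. Our inputs give $\eta=0.83$ for charm and $\eta=0.48$ for
bottom. At $\mu=m_H$, the moments of the one-loop kernel are
$4H_{n+1}^2-3+4\pi iH_{n+1}$ \cite{KN,BCEL}. Therefore,
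\begin{equation}
\cM^{(1,j)}=\left[4(1-\partial_\eta)^2-3+4\pi i(1-\partial_\eta)\right]
\cM^{(0,j)}.
\label{deriv}
\end{equation}

In Ref.~\cite{BCEL}, the existence of the limit was supported by
numerical tests. We now prove it for $\eta>0$. The generating function of
the Gegenbauer polynomials gives
\begin{equation}
G(s,\xi)\equiv\sum_{n\ {\rm even}}s^nN_nC_n^{(3/2)}(\xi)
=2\sum_\pm\int_0^1\frac{(1+u)\,du}{(1\pm2\xi su+s^2u^2)^{3/2}}.
\end{equation}
For $0\le s\le1$, the quadratic form in the denominator is at least a
positive constant times $(1-u)^2+1-|\xi|$. Hence,
$|\partial_\xi^kG|\le C_k(1-|\xi|)^{-1-k}$, uniformly in $s$. In
Eqs.~(\ref{Phi1}) and (\ref{Phi1v}), $F(y)$ is weighted by $\bar y$, and
$F''(y)$ is weighted by $\bar y^3$. It follows by dominated convergence
that $g(s)=\Phi^{(j)}[G(s,\cdot)]$ is continuous on $0\le s\le1$. For
$s<1$, it is equal to $\sum_ns^n\phi_n$.

Next, we use the representations
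\begin{subequations}
\begin{eqnarray}
H_{n+1}&=&\gamma_E+\log(n+1)
-\int_0^1ds\,s^n\left(\frac{1}{\log s}+\frac{s}{1-s}\right),\\
(n+1)^{-\eta}&=&\frac{1}{\Gamma(\eta)}\int_0^1ds\,s^n(-\log s)^{\eta-1}.
\end{eqnarray}
\end{subequations}
Both weights are integrable. Products and exponentials of moments of
finite measures are again moments of finite measures, by multiplicative
convolution. Thus, $U_n=\int_0^1s^nd\nu_\eta(s)$, where $\nu_\eta$ is
finite and depends smoothly on $\eta>0$ in the total-variation norm. The
sum in Eq.~(\ref{Abel}) is $\int g(zs)\,d\nu_\eta(s)$, and it converges
to $\int g(s)\,d\nu_\eta(s)$. The same argument applies to the
derivatives in Eq.~(\ref{deriv}), which completes the proof.

The sums can be evaluated by hand if one subtracts their large-$n$
behavior (Kummer's method). Let $\lambda=1-\eta/2$. The function
$\hat F$ and its moments
$\hat U_n=\int_0^1dx\,x\bar x\,C_n^{(3/2)}\hat F$ are
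\begin{equation}
\hat F=\Big(\frac{e^{1-\gamma_E}}{2}\Big)^{\eta}
\frac{4\,\Gamma(\lambda)}{\Gamma(2-\lambda)(1-\xi^2)^\lambda},\qquad
\hat U_{2k}=\Big(\frac{e^{1-\gamma_E}}{2}\Big)^{\eta}
\frac{\Gamma(k+\frac32)\Gamma(k+\lambda)}{k!\,\Gamma(k+\frac52-\lambda)}.
\end{equation}
For $0<\eta<2$, $\hat U_n$ is proportional to a product of two beta
integrals, and so the preceding argument applies to it as well.
Therefore,
\begin{equation}
\cM^{(0,j)}=\Phi^{(j)}[\hat F]
-\lim_{z\to1^-}\sum_{n\ {\rm even}}z^n(\hat U_n-U_n)\phi_n,
\label{Kummer}
\end{equation}
where $\hat U_n-U_n=O(n^{-2-\eta})$ by Stirling's formula.

We evaluate the first term from the binomial series of $\hat F$, which
gives an absolutely convergent sum over the moments of the LCDA, and
approximate the tail of that sum by an integral. The second series
alternates, and we sum it by repeated averaging of its partial sums. The
ingredients are listed in Table~\ref{tab:ing}. We estimate the truncation
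error in $\cM^{(0,1v^2)}$ to be below $0.1$, which corresponds to less
than $0.02\,\%$ of the amplitude.
\begin{table}[h]
\begin{center}
\begin{tabular}{l@{\quad}r@{\quad}r@{\quad}r@{\quad}r@{\quad}r@{\qquad}r@{\quad}r}
\hline
&$n=0$&$2$&$4$&$6$&$8$&$\Phi^{(j)}[\hat F]_c$&$\Phi^{(j)}[\hat F]_b$\\
\hline\hline
$\phi_n$, $j=0$&$6$&$-3.5$&$2.75$&$-2.344$&$2.078$&$5.496$&$4.688$\\
$\phi_n$, $j=v^2$&$0$&$5.833$&$-12.83$&$21.09$&$-30.48$&$1.072$&$1.188$\\
$\phi_n$, $j=1$&$0$&$54.44$&$-90.13$&$116.4$&$-137.5$&$12.31$&$14.13$\\
$\phi_n$, $j=1v^2$&$0$&$-51.85$&$273.5$&$-713.4$&$1403$&$-0.07$&$1.48$\\
$10^3(\hat U_n-U_n)_c$&$116.4$&$10.84$&$3.04$&$1.27$&$0.65$&&\\
$10^3(\hat U_n-U_n)_b$&$29.25$&$4.02$&$1.34$&$0.62$&$0.35$&&\\
\hline
\end{tabular}
\caption{\label{tab:ing}Ingredients of Eq.~(\ref{Kummer}) at $L=0$, for
charm ($c$) and bottom ($b$).}
\end{center}
\end{table}

\section{Matching to the two-loop amplitude}\label{app:two}

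In Ref.~\cite{JMZ}, the coefficient at $v=0$ is given for a Yukawa
coupling that is proportional to the pole mass. For $\mu_\Lambda=m_Q$, it
is $1+f^{(1)}\alpha_s/\pi+f^{(2)}(\alpha_s/\pi)^2$, where $\alpha_s$ is
evaluated at $m_H/2$. At leading power, $f^{(1)}=-3.282-0.924L_H$. For
$m_H=125.2$~GeV and $n_l$ light flavors, Eq.~(15) of that paper gives
\begin{equation}
f^{(2)}=\begin{cases}
-179.954-18.204i+(11.242+0.276i)\,n_l,&m_Q=1.5~{\rm GeV},\\
-130.164-14.841i+(7.465+0.266i)\,n_l,&m_Q=4.7~{\rm GeV}.
\end{cases}
\label{f2}
\end{equation}
In terms of $\alpha_s(m_Q)$, the leading-power two-loop coefficient is
\begin{equation}
f^{(2)}-\frac{\beta_0}{4}f^{(1)}\log\frac{m_H^2}{4m_Q^2}
=k_2L_H^2+k_1L_H+k_0,\qquad
k_2=\frac49\log^22+\frac{\beta_0}{6}\log2.
\end{equation}
The $k_i$ are real because the amplitude is real for a spacelike
Higgs-boson momentum. The value of $k_2$ follows from Eq.~(39a) of
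Ref.~\cite{BCELP} and the running of the mass. We interpret
Eq.~(\ref{f2}) as containing one massive flavor, so that $n_f=n_l+1$. For
$n_l=3$, the coefficient of the double logarithm in $f^{(2)}$ then has
magnitude $0.749$, while the fit in Ref.~\cite{JMZ} gives $0.751$.

One complex value of $f^{(2)}$ determines both $k_1$ and $k_0$. The first
line of Eq.~(\ref{f2}) gives $(k_1,k_0)=(-0.92,-40.4)$ for $n_l=3$ and
$(-0.79,-39.3)$ for $n_l=4$. The second line, for which $m_Q^2/m_H^2$ is
ten times larger, provides a check: it gives $(-1.00,-39.4)$ for $n_l=3$.

In order to pass to our normalization, we multiply by $m_Q/\mb$
\cite{Gray} and divide by the matching coefficient $c_v$ of the vector
current \cite{CM,BSS}. With $b_0=\alpha_s(\mb)/\pi$, these are
\begin{equation}
\frac{m_Q}{\mb}=1+\tfrac43b_0+(13.443-1.041n_l)b_0^2,\qquad
c_v=1-\tfrac83b_0-(44.551-0.407n_l)b_0^2.
\end{equation}
Expressing the logarithm in $f^{(1)}$ in terms of $\mb$ adds
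$\frac{32}{9}b_0^2\log2$. The NLL expression reproduces every term of
order $\alpha_s^2$ that contains $\log(m_H^2/\mb^2)$, and it has no term
of order $\alpha_s^2$ when that logarithm vanishes. Hence,
$\cM_{\alpha_s^2}=4(\alpha_s/\pi)^2(R_1+R_2+iR_3)$, where
\begin{equation}
R_1=-\pi^2k_2,\qquad R_2=k_0+58.00-1.449n_l,\qquad
R_3=\pi\left(\tfrac{16}{3}\log2-k_1\right).
\end{equation}
We find that $(R_1,R_2,R_3)=(-11.6,13.2,14.5)$ for charm and
$(-10.8,12.9,14.1)$ for bottom.

The scale of $\alpha_s$ in this term is not determined at our accuracy,
and the following choice is a prescription. Let $b_H=\alpha_s(m_H)/\pi$.
The term $R_1$ comes from the two-loop hard kernel and carries $b_H^2$.
The term $R_3$ requires at least one hard loop and carries $b_H^2$ or
$b_Hb_0$. The term $R_2$ can arise at either scale. Taking the midpoint
of each range, we have
\begin{equation}
\cM_{\alpha_s^2}=4R_1b_H^2+2R_2(b_H^2+b_0^2)+2iR_3\,b_H(b_H+b_0),
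\end{equation}
which is $0.38+0.17i$ for charm and $0.11+0.11i$ for bottom.

\end{document}
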